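\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\NF}{\mathtt{NF}}
\newcommand{\ANF}{\mathtt{ANF}}
\newcommand{\Leaf}{\mathtt{Leaf}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Rules}{\operatorname{Rules}}
\newcommand{\np}{\operatorname{np}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\ito}{\overset{\mathsf{i}}{\to}}
\newcommand{\ato}{\overset{\mathsf{i}}{\hookrightarrow}}
\newcommand{\sub}{\trianglelefteq_{\#}}

\title{A Short Proof of the Chain Criterion for\\
Almost-Sure Innermost Termination of\\ Probabilistic Term Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
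\titlerunning{A Short Proof of the Chain Criterion for iAST}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kassing, Dollase, and Giesl showed that a probabilistic term rewrite system is
almost-surely innermost terminating (iAST) iff its annotated dependency pairs
are. We give a shorter proof of this \emph{chain criterion}. We write each term
as a \emph{skeleton} instantiated by normal forms, and observe that annotating
the skeleton commutes with rewriting. This identity replaces the invariant on
positions and the case analysis of the original proof. In addition, we
characterize iAST of annotated dependency pairs in terms of single runs, which
yields short proofs for the four core processors of the framework.
\end{abstract}

\section{Introduction}

Dependency pairs (DPs) \cite{AG00} are a standard way to prove termination of
term rewrite systems. They rest on a \emph{chain criterion}, which translates
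termination into the absence of infinite chains of function calls. The resulting
problem is then simplified step by step by \emph{processors}.

Probabilistic term rewrite systems (PTRSs) \cite{BG05,ADY20} have rules that
choose their result at random. Here one asks whether evaluation stops with
probability~$1$. For innermost evaluation, this property is called iAST. The
first DP framework for iAST \cite{KG23} had a sound but incomplete chain
criterion. Kassing, Dollase, and Giesl \cite{KDG24} then introduced
\emph{annotated dependency pairs} (ADPs). Their main theorem states that a PTRS
$\R$ is iAST iff its set $\DP(\R)$ of ADPs is iAST. Later, ADPs were extended to
full rewriting \cite{KG24,KG26} and to expected complexity \cite{KSG25}. We are
not aware of a simpler proof of the criterion than the one in \cite{KDG24}.

That proof relabels a tree of rewrite steps by two inductions, one for each
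direction. For soundness, it computes at each node the positions of all reducible
subterms with defined root, and it maintains the invariant that they are
annotated. After each step, the invariant is restored by a case analysis on where
such a position lies relative to the redex.

We also keep the tree and change its labels, but we give the new labels by a
formula: a term $u\sigma$, where $\sigma$ substitutes normal forms, gets the
label $\#_\D(u)\sigma$ in which all defined symbols of $u$ are annotated. The
soundness proof then comes down to the fact that $\#_\D$ commutes with replacing
a subterm. It needs no sets of positions and no case analysis.

The device comes from narrowing. Hullot observed that innermost derivations only
use \emph{basic} positions \cite{Hul80} (see also \cite{MH94}), and pairs of a
skeleton and a substitution are a known way to represent these positions
\cite{NRS89}. Our contribution is to recognize that the annotations of
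\cite{KDG24} mark the basic positions of defined symbols, so that this
representation proves the chain criterion directly.

Sect.~\ref{sec:ptrs} fixes the notation. Sect.~\ref{sec:adp} defines ADPs and
contains the entire proof of the chain criterion. Sect.~\ref{sec:framework} is a
supplement that simplifies the proofs for the core processors as well. Its
results are proved in App.~\ref{app}. No result of the papers on ADPs is assumed.

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

We use the standard notation of \cite{BN98} for terms over a finite signature
$\Sigma$ and an infinite set of variables $\V$. A \emph{PTRS} $\R$ is a finite
set of rules $\ell \to \{p_1:r_1,\ldots,p_k:r_k\}$. The right-hand side is a
multiset with $p_j>0$ and $\sum_j p_j=1$, and we require $\ell\notin\V$ and
$\V(r_j)\subseteq\V(\ell)$. We abbreviate such a multiset by $\{p_j:r_j\}_j$.

The set $\NF_\R$ of \emph{normal forms} consists of the terms that contain no
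instance of a left-hand side, and $\ANF_\R$ consists of the terms whose proper
subterms are all in $\NF_\R$. A substitution is \emph{normal} if it maps every
variable to a normal form. In particular, the identity is normal. If
$s|_\pi=\ell\delta\in\ANF_\R$ for a rule $\ell\to\{p_j:r_j\}_j$ of $\R$, then we
have the \emph{innermost step} $s\ito_\R\{p_j:s[r_j\delta]_\pi\}_j$.

An (innermost) \emph{rewrite sequence tree} ($\R$-RST) is a possibly infinite,
finitely branching tree $\T$ whose nodes $v$ carry a probability $p_v>0$ and a
term $t_v$. The root has probability $1$, and every inner node $v$ with children
$w_1,\ldots,w_k$ satisfies $t_v\ito_\R\{p_{w_j}/p_v:t_{w_j}\}_j$. Let
$|\T|_\Leaf$ be the sum of $p_v$ over all leaves $v$. Then $\R$ is \emph{iAST} if
$|\T|_\Leaf=1$ for every $\R$-RST $\T$.

\section{Annotated Dependency Pairs and the Chain Criterion}\label{sec:adp}

The following definitions are those of \cite{KDG24}. Let $\D$ be the set of
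\emph{defined} symbols, i.e., the roots of left-hand sides. Each $f\in\D$ has a
fresh \emph{annotated} copy $f^\#$. The term $\#_\D(t)$ results from annotating
all defined symbols of $t$, and $\flat(t)$ results from erasing all annotations.

\begin{definition}[ADPs]\label{def:adp}
An \emph{ADP} $\ell\to\{p_j:r_j\}_j^m$ is a rule whose terms $r_j$ may contain
annotations, together with a flag $m\in\{\true,\false\}$. An \emph{ADP problem}
is a finite set of ADPs. The \emph{canonical} ADP problem of a PTRS $\R$ is
\[
\DP(\R)=\bigl\{\,\ell\to\{p_j:\#_\D(r_j)\}_j^{\true}\;\bigm|\;
\ell\to\{p_j:r_j\}_j\in\R\,\bigr\}.
\]
For an ADP problem $\PP$, the set $\ANF_\PP$ is defined from the left-hand sides
of $\PP$. If $\ell\to\{p_j:r_j\}_j^m\in\PP$ and
$\flat(s|_\pi)=\ell\delta\in\ANF_\PP$, then $s\ato_\PP\{p_j:t_j\}_j$, where
\[
t_j=\begin{cases}
s[r_j\delta]_\pi & \text{if the symbol at position $\pi$ of $s$ is annotated,}\\
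s[\flat(r_j)\delta]_\pi & \text{otherwise.}
\end{cases}
\]
If $m=\false$, then one also erases the annotations of $t_j$ strictly above
$\pi$. In the first case, the step is called \emph{annotated}.
\end{definition}

So the annotated steps are the $(\mathbf{pr})$- and $(\mathbf{p})$-steps of
\cite{KDG24}. Note that $\delta$ substitutes terms without annotations.

\begin{definition}[Chain Trees]
A \emph{$\PP$-tree} is defined like an RST, but with annotated terms and
$\ato_\PP$ instead of $\ito_\R$. Each inner node records the ADP, position, and
substitution of its step. A \emph{$\PP$-chain tree} is a $\PP$-tree where every
infinite path has infinitely many annotated steps. $\PP$ is \emph{iAST} if
$|\T|_\Leaf=1$ for every $\PP$-chain tree $\T$.
\end{definition}

Rewriting can erase annotations, so one has to show that it never erases one that
is needed later. The next example shows where the erased annotations go.

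\begin{example}
Let $\R$ consist of
$\mathsf{a}\to\{1:\mathsf{d}(\mathsf{f}(\mathsf{b}))\}$,
$\mathsf{d}(x)\to\{\frac12:\mathsf{a},\,\frac12:\mathsf{c}(x,x)\}$, and
$\mathsf{f}(\mathsf{c}(x,y))\to\{1:x\}$. Then $\mathsf{a}^\#$ rewrites to
$\mathsf{d}^\#(\mathsf{f}^\#(\mathsf{b}))$, and
\[
\mathsf{d}^\#(\mathsf{f}^\#(\mathsf{b}))\;\ato_{\DP(\R)}\;
\{\tfrac12:\mathsf{a}^\#,\;
\tfrac12:\mathsf{c}(\mathsf{f}(\mathsf{b}),\mathsf{f}(\mathsf{b}))\}.
\]
The symbol $\mathsf{f}$ has lost its annotation. But the last term is
$\#_\D(u)\sigma$ for the \emph{skeleton} $u=\mathsf{c}(x,x)$ and the normal
substitution $\sigma=\{x/\mathsf{f}(\mathsf{b})\}$. So $\mathsf{f}$ has just moved
from the skeleton into the substitution, where nothing can be rewritten.
\end{example}

\begin{lemma}[Skeleton Lemma]\label{lem:skeleton}
Let $u$ be a term over $\Sigma$, let $\sigma$ be normal, and let
$u\sigma\ito_\R\{p_j:t_j\}_j$ at position $\pi$ with the rule
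$\ell\to\{p_j:r_j\}_j$, renamed to share no variable with $u$. Then $u$ has the
root symbol of $\ell$ at position $\pi$. Moreover, for $u_j=u[r_j]_\pi$ there is
a normal $\sigma'$ such that $t_j=u_j\sigma'$ for all $j$ and
\[
\#_\D(u)\sigma\;\ato_{\DP(\R)}\;\{p_j:\#_\D(u_j)\sigma'\}_j
\]
is an annotated step.
\end{lemma}

\begin{proof}
Let $\ell\delta$ be the redex. Since $\sigma$ is normal, the redex does not lie
within any $x\sigma$. So its root is a symbol of $u$, and this symbol is
annotated in $\#_\D(u)\sigma$. Let $\sigma'$ be $\delta$ on $\V(\ell)$ and
$\sigma$ elsewhere. It is normal, because $x\delta$ is a proper subterm of
$\ell\delta\in\ANF_\R$ for $x\in\V(\ell)$. The $j$-th results of applying the
rule and its canonical ADP at $\pi$ are
\[
(u\sigma)[r_j\delta]_\pi=u_j\sigma'
\qquad\text{and}\qquad
(\#_\D(u)\sigma)[\#_\D(r_j)\delta]_\pi=\#_\D(u_j)\sigma'. \tag*{\qed}
\]
\end{proof}

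\begin{theorem}[Chain Criterion]\label{thm:chain}
A PTRS $\R$ is iAST iff $\DP(\R)$ is iAST.
\end{theorem}

\begin{proof}
We turn each kind of tree into the other by changing only its terms. This leaves
$|\T|_\Leaf$ unchanged.

\smallskip\noindent\emph{Soundness (``if''):}
Take an $\R$-RST. At its root $v$, let $u_v=t_v$ and let $\sigma_v$ be the
identity. Going down the tree, Lemma~\ref{lem:skeleton} writes every $t_v$ as
$u_v\sigma_v$ with $\sigma_v$ normal, such that the labels $\#_\D(u_v)\sigma_v$
form a $\DP(\R)$-tree. All its steps are annotated, so it is a chain tree.

\smallskip\noindent\emph{Completeness (``only if''):}
By Def.~\ref{def:adp}, $s\ato_{\DP(\R)}\{p_j:t_j\}_j$ implies
$\flat(s)\ito_\R\{p_j:\flat(t_j)\}_j$. So applying $\flat$ to all terms of a
$\DP(\R)$-chain tree yields an $\R$-RST. \qed
\end{proof}

This proves the criterion of \cite{KDG24} for all PTRSs and all start terms. The
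idea of erasing annotations for completeness is already in \cite{KDG24}. The
innermost strategy is needed in one place only, to show that $\sigma'$ is normal.

\section{The Core Processors of the ADP Framework}\label{sec:framework}

A \emph{processor} maps an ADP problem $\PP$ to a set $\{\QQ_1,\ldots,\QQ_n\}$ of
ADP problems. It is \emph{sound} if iAST of all $\QQ_i$ implies iAST of $\PP$,
and \emph{complete} if the converse holds. Processors remove annotations, which
can destroy the condition on the infinite paths of a chain tree. To deal with
this, \cite{KDG24} uses a partition lemma, a lemma on start terms, and nested
inductions over the dependency graph. We instead remove this condition once, and
then argue about single paths.

A \emph{run} of a $\PP$-tree is a maximal path from the root. Moving from a node
$v$ to its child $w$ with probability $p_w/p_v$ defines a probability measure on
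runs, and $|\T|_\Leaf$ is the probability that the run is finite. ``Almost no''
means that the runs in question are contained in a set of probability $0$.

\begin{definition}[Threads]
A position $\rho$ \emph{survives} a step at position $\pi$ with flag $m$ if $\pi$
is parallel to $\rho$, or if $\pi$ is strictly below $\rho$ and $m=\true$.

Let $v$ and $w$ be inner nodes with steps at positions $\pi_v$ and $\pi_w$. Let
$v$ use the ADP $\ell\to\{p_j:r_j\}_j^m$, and let $w$ be in the subtree of its
$j$-th child. Then $v$ \emph{calls} $w$ if $\pi_w=\pi_v.\tau$ for an annotated
position $\tau$ of $r_j$, and $\pi_w$ survives all steps strictly between $v$ and
$w$. A \emph{thread} is an infinite sequence of nodes where each node calls the
next.
\end{definition}

A thread plays the role of an infinite chain of ordinary DPs \cite{AG00} inside a
run. Trees without the condition on infinite paths also occur in \cite{KSG25},
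where the expected number of annotated steps measures complexity.

\begin{theorem}[Thread Criterion]\label{thm:thread}
For every ADP problem $\PP$, the following are equivalent:
\begin{itemize}
\item[(a)] $\PP$ is iAST.
\item[(b)] In every $\PP$-tree, almost no run has infinitely many annotated steps.
\item[(c)] In every $\PP$-tree, almost no run contains a thread.
\end{itemize}
\end{theorem}

To state the processors of \cite{KDG24}, let $t^\#$ be $t$ with annotated root.
We write $t\sub r$ if $t=\flat(r|_\tau)$ for an annotated position $\tau$ of $r$,
and sums over $t\sub r$ have one summand for each such $\tau$. On ADPs, $\flat$
erases the annotations and keeps the flag. The ordinary rewrite system $\np(\PP)$
consists of all rules $\ell\to\flat(r_j)$ with
$\ell\to\{p_j:r_j\}_j^\true\in\PP$. We write $(\ell,t)\leadsto\ell'$ if there are
$\sigma,\sigma'$ with $\ell\sigma,\ell'\sigma'\in\ANF_\PP$ and
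$t^\#\sigma\ito^*_{\np(\PP)}\ell'^\#\sigma'$.

\begin{definition}[Core Processors]\label{def:proc}
\begin{description}
\item[Dependency graph.]
The graph has the nodes $\PP$. It has an edge from $\ell\to\{p_j:r_j\}_j^m$ to
$\ell'\to\ldots$ if $(\ell,t)\leadsto\ell'$ for some $j$ and $t\sub r_j$. The
processor returns $\PP_i\cup\flat(\PP\setminus\PP_i)$ for every strongly
connected component (SCC) $\PP_i$ that contains a cycle.

\item[Usable terms.]
In each ADP $\ell\to\{p_j:r_j\}_j^m$, the processor keeps an annotation at
position $\tau$ of $r_j$ iff $(\ell,\flat(r_j|_\tau))\leadsto\ell'$ for some ADP
$\ell'\to\ldots$ of $\PP$ that contains an annotation.

\item[Usable rules.]
Let $\Rules(f)$ be the set of ADPs with flag $\true$ whose left-hand side has the
root $f$. Let $\U\subseteq\PP$ be the least set that includes $\Rules(f)$
whenever $f$ occurs below the root of some $t\sub r_j$ for a term $r_j$ of an ADP
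in $\PP$, or in $\flat(r_j)$ for a term $r_j$ of an ADP in $\U$. The processor
sets all flags outside $\U$ to $\false$.

\item[Reduction pair.]
Let $\Pol$ interpret all symbols, including the annotated ones, by multilinear
polynomials with coefficients in $\mathbb{N}$, and let
$V(r)=\sum_{t\sub r}\Pol(t^\#)$. Let $\PP=\PP_\geq\uplus\PP_>$. Suppose that each
$\ell\to\{p_j:r_j\}_j^m\in\PP$ satisfies the following, where inequalities must
hold for all values of the variables in $\mathbb{N}$:
\begin{itemize}
\item[(1)] If $m=\true$, then $\Pol(\ell)\geq\sum_j p_j\Pol(\flat(r_j))$.
\item[(2)] $\Pol(\ell^\#)\geq\sum_j p_jV(r_j)$.
\item[(3)] If the ADP is in $\PP_>$, then there is a $j$ with
$\Pol(\ell^\#)>V(r_j)$ and, if $m=\true$, also $\Pol(\ell)\geq\Pol(\flat(r_j))$.
\end{itemize}
Then the processor returns $\PP_\geq\cup\flat(\PP_>)$.
\end{description}
\end{definition}

\begin{theorem}[Core Processors]\label{thm:proc}
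The four processors of Def.~\ref{def:proc} are sound and complete.
\end{theorem}

All four are complete, since none of them creates a thread. The first three are
sound because a tail of every thread remains a thread, and this involves no
probabilities. For the fourth, one adds a supermartingale argument.

\section{Conclusion}

The chain criterion for iAST follows from the fact that annotating a skeleton
commutes with innermost rewriting. Moreover, the thread criterion reduces the
core processors to statements about single runs. We have not treated the
probability removal processor and the transformational processors of
\cite{KDG24}, on which the chain criterion does not depend.

\appendix

\section{Proofs for Sect.~\ref{sec:framework}}\label{app}

We call an inner node \emph{annotated} if its step is annotated. By
Def.~\ref{def:adp}, a step keeps exactly the annotations at the positions that
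survive it, and an annotated step adds those of $r_j$. Hence:
\begin{itemize}
\item[$(*)$] An inner node $w$ is annotated iff it is called by an annotated
node, or $\pi_w$ is annotated in the term at the root and survives all steps
before $w$.
\end{itemize}

\begin{lemma}[Existence of Threads]\label{lem:koenig}
A run with infinitely many annotated nodes contains a thread of annotated nodes.
\end{lemma}

\begin{proof}
No position survives a step at that position. So on the given run, a node calls
at most one node for each annotation of its term $r_j$. Likewise, the second case
of $(*)$ applies to at most one node for each annotation at the root. By $(*)$,
every annotated node is reached from one of these finitely many nodes by calls
between annotated nodes. Now apply K\H{o}nig's lemma. \qed
\end{proof}

Whether an ADP is applicable does not depend on annotations or flags. So we can
\emph{replay} the subtree of any node $v$: divide its probabilities by $p_v$,
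annotate $t_v$ in any way, and repeat the recorded steps. This yields a
$\PP$-tree with the same calls as the subtree.

\medskip\noindent\emph{Proof of Thm.~\ref{thm:thread}.}
(a)$\,\Rightarrow\,$(b): We use a geometric error estimate, as in Egorov's
theorem and in the cutting lemma of \cite{KDG24}. Suppose that the set $I$ of
runs with infinitely many annotated steps has probability $c>0$. For each
$n\geq1$, choose $d_n$ so large that the set $B_n$ of runs in $I$ with fewer than
$n$ annotated steps among their first $d_n$ steps has probability at most
$c/2^{n+1}$. For all $n$, turn every node of depth $d_n$ that is preceded by
fewer than $n$ annotated steps into a leaf. An infinite run of the remaining tree
has at least $n$ annotated steps for every $n$, so this is a chain tree. It still
contains the infinite runs in $I\setminus\bigcup_nB_n$, whose probability is at
least $c/2$. Thus, $\PP$ is not iAST.

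(b)$\,\Rightarrow\,$(c): Fix a node $v$ and replay its subtree from
$\#_\D(\flat(t_v))$. By $(*)$, all nodes of a thread that starts at $v$ become
annotated. So by (b), almost no run contains a thread that starts at $v$. There
are only countably many nodes $v$.

(c)$\,\Rightarrow\,$(a): By Lemma~\ref{lem:koenig}, every infinite run of a chain
tree contains a thread. \qed

\medskip

We say that $\QQ$ is a \emph{weakening} of $\PP$ if $\QQ=\{\alpha'\mid
\alpha\in\PP\}$, where each $\alpha'$ results from $\alpha$ by erasing some
annotations and possibly setting the flag to $\false$. The \emph{$\QQ$-replay} of
a $\PP$-tree starts from the same term and uses $\alpha'$ in place of $\alpha$.
It has the same nodes and probabilities.

\medskip\noindent\emph{Proof of Thm.~\ref{thm:proc}.}
Each processor returns weakenings $\QQ_1,\ldots,\QQ_n$ of $\PP$.

\smallskip\noindent\emph{Completeness:}
Every $\QQ_i$-tree is the $\QQ_i$-replay of a $\PP$-tree, and every call in the
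replay is a call in that $\PP$-tree. So Thm.~\ref{thm:thread}(c) carries over
from $\PP$ to $\QQ_i$.

\smallskip\noindent\emph{Soundness:}
Fix a $\PP$-tree. By Lemma~\ref{lem:koenig}, a run with infinitely many annotated
nodes contains a thread of annotated nodes. We show that outside a set of runs of
probability $0$, a tail of this thread is a thread of some $\QQ_i$-replay. Then
Thm.~\ref{thm:thread}(c) for all $\QQ_i$ implies Thm.~\ref{thm:thread}(b) for
$\PP$.

Let $v$ call $w$ via the position $\tau$ of $r_j$, let $t=\flat(r_j|_\tau)$, and
let $\ell_v\delta_v$ and $\ell_w\delta_w$ be the redexes of the two nodes. The
steps between $v$ and $w$ that are not parallel to $\pi_w$ have the flag $\true$,
and they rewrite $t\delta_v$ to $\ell_w\delta_w$ strictly below the root. They
are innermost for $\np(\PP)$, since $\ANF_\PP\subseteq\ANF_{\np(\PP)}$. Hence,
\begin{equation}\label{eq:call}
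(\ell_v,t)\leadsto\ell_w.
\end{equation}

\noindent\textbf{Dependency graph.}
By \eqref{eq:call}, the ADPs along the thread form an infinite path in a finite
graph. So a tail of the thread stays in one SCC $\PP_i$. The problem
$\PP_i\cup\flat(\PP\setminus\PP_i)$ keeps the annotations of these ADPs and all
flags, so the tail remains a thread.

\smallskip\noindent\textbf{Usable terms.}
If $v$ calls $w$ in the thread, then the ADP of $w$ contains an annotation,
because $w$ calls the next node. So by \eqref{eq:call}, the annotation at $\tau$
is kept. The flags do not change, so the thread remains a thread.

\smallskip\noindent\textbf{Usable rules.}
Follow the steps from $t\delta_v$ to $\ell_w\delta_w$ by
Lemma~\ref{lem:skeleton}, applied to the PTRS underlying $\PP$. We start with the
skeleton $t$ and the normal substitution $\delta_v|_{\V(\ell_v)}$. Initially,
$\Rules(f)\subseteq\U$ holds for every symbol $f$ below the root of the skeleton.
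The next step takes place at such a symbol and has the flag $\true$, so its ADP
is in $\U$. It inserts a flattened right-hand side of this ADP into the skeleton,
which preserves the property. Hence, all these steps keep the flag $\true$, and
$v$ still calls $w$.

\smallskip\noindent\textbf{Reduction pair.}
As in \cite{KG23,KDG24}, which build on \cite{MMKK18}, we measure terms by $V$.
We evaluate all variables to $0$, so that $V(s)\in\mathbb{N}$. Consider a step
$s\ato_\PP\{p_j:t_j\}_j$ at $\pi$ with the ADP $\ell\to\{p_j:r_j\}_j^m$ and the
substitution $\delta$. By multilinearity, the annotated positions that survive
the step contribute $A+Bx$ to $V$, where $x$ is the value under $\Pol$ of the
flattened subterm at $\pi$. Here, $A,B\in\mathbb{N}$, and $B=0$ if $m=\false$.
Let $e=1$ if the step is annotated and $e=0$ otherwise. Then
\begin{align*}
V(s)&\geq A+B\Pol(\ell\delta)+e\Pol(\ell^\#\delta),\\
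V(t_j)&=A+B\Pol(\flat(r_j)\delta)+e\,V(r_j\delta).
\end{align*}
So Conditions (1) and (2) of Def.~\ref{def:proc} give
$V(s)\geq\sum_jp_jV(t_j)$. For an annotated step with an ADP of $\PP_>$,
Condition (3) gives $V(s)>V(t_j)$ for some $j$.

We now use two textbook facts \cite[Ch.~11 and 12]{Wil91}. First, a non-negative
supermartingale converges almost surely to a finite limit. Second, let
$(\mathcal{F}_n)$ be a filtration and $E_n\in\mathcal{F}_n$. Then almost surely,
$\sum_n\Pr(E_{n+1}\mid\mathcal{F}_n)=\infty$ implies that infinitely many $E_n$
occur (L\'evy's extension of the Borel--Cantelli lemma).

The value of $V$ along a run, kept constant after a leaf, is a supermartingale
with values in $\mathbb{N}$. By the first fact, it is almost surely eventually
constant. At every annotated step with an ADP of $\PP_>$, it drops with
conditional probability at least $p_{\min}>0$, the least probability in $\PP$.
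By the second fact, almost no run has infinitely many such steps. On all other
runs, a tail of our thread of annotated nodes uses only ADPs of $\PP_\geq$. This
tail remains a thread for $\PP_\geq\cup\flat(\PP_>)$. \qed

\end{document}
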